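# The normal discrepancy of divisors modulo one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(n;f)$ be the discrepancy modulo 1 of the numbers $f(d)$, where $d$ runs over the $\tau(n)$ divisors of $n$. Take $f(d)=\vartheta d$, with $\vartheta$ irrational and not a Liouville number, or $f(d)=d^\alpha$, with $\alpha>0$ not an integer. We show that $D(n;f)/\sqrt{\tau(n)}$ has a limit law on $]0,\infty[$, which we describe. In particular, $D(n;f)=\tau(n)^{1/2+o(1)}$ for almost all $n$.

**Keywords:** uniform distribution on divisors, discrepancy, normal order, limit law.

**2020 Mathematics Subject Classification:** primary 11K38; secondary 11K65, 11N60.

## 1. Introduction and statement of results

Given a real arithmetic function $f$, set
$$D(n;f):=\sup_I\Big|\sum_{d\mid n}\mathbf 1_I(f(d))-|I|\,\tau(n)\Big|\qquad(n\ge1),$$
where $I$ runs over the half-open arcs of $\mathbb R/\mathbb Z$. We write pp after a relation that is valid outside a set of natural density 0. Following Hall, $f$ is called *uniformly distributed on divisors* if $D(n;f)=o(\tau(n))$ pp. Accounts of this notion, and of its use in the theory of sets of multiples, are given in [4] and [10].

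Dupain, Hall & Tenenbaum [1] proved that $d\mapsto\vartheta d$ has this property for every irrational $\vartheta$. Hall & Tenenbaum [5] treated $d\mapsto d^\alpha$ for non-integral $\alpha>0$. In both cases, with a Diophantine hypothesis in the first, Tenenbaum [10] obtained bounds $D(n;f)<\tau(n)^\delta$ on a set of logarithmic density 1, for explicit exponents $\delta\in\,]\frac12,1[$. Kerner & Tenenbaum [8] later studied the related local quantity $\min_{d\mid n}\|\vartheta d\|$, where $\|t\|$ is the distance from $t$ to $\mathbb Z$.

Comparison with $\tau(n)$ independent points leads to the conjecture
$$D(n;f)=\tau(n)^{1/2+o(1)}\qquad{\rm pp}.\tag{1.1}$$
As far as we know, this has remained open for both families. We prove it, in the sharper form of a limit law.

Throughout, $f(d):=\vartheta d^\alpha$, with $\alpha>0$ and $\vartheta\neq0$ fixed. When $\alpha$ is an integer, we also assume that
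$$\|q\vartheta\|\gg\exp\big(-{\rm e}^{(\log q)^{1/6}}\big)\qquad(q\ge1).\tag{1.2}$$
This holds for every irrational $\vartheta$ that is not a Liouville number, hence for almost all $\vartheta$ and for all algebraic irrationals.

To describe the limit, let $\boldsymbol\nu=(\nu_p)$ be independent random variables, indexed by the primes, with $\mathbb P(\nu_p=j)=p^{-j}(1-1/p)$ for $j\ge0$. Writing $v_p$ for the $p$-adic valuation, put
$$\Gamma_{\boldsymbol\nu}(\rho):=\prod_p\max\Big(0,\,1-\frac{|v_p(\rho)|}{\nu_p+1}\Big)$$
for rational $\rho>0$, and $\Gamma_{\boldsymbol\nu}(\rho):=0$ for irrational $\rho>0$. Each factor is a Fourier coefficient of a Fejér kernel, so $\Gamma_{\boldsymbol\nu}$ is positive definite on the multiplicative group $]0,\infty[$. Conditionally on $\boldsymbol\nu$, let $(G_h)_{h\ge1}$ be a centred complex Gaussian sequence such that
$$\mathbb E(G_hG_k\mid\boldsymbol\nu)=0,\qquad \mathbb E(G_h\overline{G_k}\mid\boldsymbol\nu)=\Gamma_{\boldsymbol\nu}\big((k/h)^{1/\alpha}\big).$$
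With $e(t):={\rm e}^{2\pi it}$, define
$$W_j(u):=\sum_{1\le h<2^j}\frac{{\rm Im}\{G_h\,e(-hu)\}}{\pi h}\qquad(u\in\mathbb R/\mathbb Z).\tag{1.3}$$
We shall see that $W_j$ almost surely has a uniform limit $W$ as $j\to\infty$. Put $V_\alpha:=\max W-\min W$.

**Theorem 1.1.** *Let $f(d)=\vartheta d^\alpha$ with $\alpha>0$, $\vartheta\ne0$, and assume (1.2) if $\alpha$ is an integer. When $n$ is chosen uniformly among the integers of $[1,x]$ and $x\to\infty$, the ratio $D(n;f)/\sqrt{\tau(n)}$ converges in law to $V_\alpha$. Moreover $0<V_\alpha<\infty$ almost surely.*

This gives at once a strong form of (1.1).

**Corollary 1.2.** *Under the same hypotheses, and for any function $\xi(n)\to\infty$,*
$$\sqrt{\tau(n)}/\xi(n)<D(n;f)<\xi(n)\sqrt{\tau(n)}\qquad{\rm pp}.$$

Condition (1.2) is not claimed to be optimal, but some restriction is necessary. Let $\alpha$ be an integer and suppose that $\|q\vartheta\|\le\exp(-q^4)$ for infinitely many $q$. For such a large $q$, take $x=\exp(q^4/2\alpha)$. The arc $[1/4q,3/4q[$ then contains no $f(d)$ with $d\le x$, so that $D(n;f)\gg\tau(n)/(\log x)^{1/4}$ for all $n\le x$. Since $\tau(n)=(\log n)^{\log2+o(1)}$ pp, relation (1.1) fails.

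For independent uniform points on the circle, the limit law of the normalized discrepancy was found by Kuiper [9]. Our second result compares it with the law of $V_\alpha$.

**Theorem 1.3.** (i) *Assume that $\rho^\alpha$ is irrational for every positive rational $\rho\ne1$. Then*
$$\mathbb P(V_\alpha>s)=2\sum_{k\ge1}(4k^2s^2-1)\,{\rm e}^{-2k^2s^2}\qquad(s>0).\tag{1.4}$$
(ii) *If $\alpha$ is rational, there is $c<2$ such that $\mathbb P(V_\alpha>s)\ge{\rm e}^{-cs^2}$ for large $s$. In particular (1.4) fails.*

The hypothesis of (i) excludes only countably many $\alpha$. By the Gelfond–Schneider theorem, it holds for all algebraic irrational $\alpha$. The correlations behind (ii), such as that between $\vartheta d$ and $3\vartheta d$, are of the kind met in Kac's central limit theorem [7] for lacunary sums.

## 2. Limit law: proof of Theorem 1.1

Implied constants may depend on $\alpha$, $\vartheta$ and, where it occurs, the integer $k$. We assume $x$ large and put
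$$L:=\log\log x,\qquad y:={\rm e}^{L^3},\qquad z:=\exp\{(\log x)^{1/3}\},\qquad\eta:=1/L^2.$$

### 2·1. Reductions

We first split almost all integers into sets on which the large prime factors vary independently.

A *cell* is an interval $]X,(1+\eta)X]$ with $X=y(1+\eta)^i$ for some integer $i\ge0$. By the prime number theorem with remainder, it contains $(1+o(1))\eta X/\log X$ primes. This is at least $X/(\log x)^2$ when $X\le x$.

Let $a$ be the largest divisor of $n$ having no prime factor $>y$. We call $n$ *regular* if $n=ap_1\cdots p_r$, where the primes $p_j$ lie in distinct cells $]X_j,(1+\eta)X_j]$ with $X_1<\dots<X_r$, and if
$$a\le{\rm e}^{L^4},\qquad\tau(a)\le L^4,\tag{2.1}$$
$$|r-L|\le0.01L,\qquad|\{j:X_j\le z\}|\le0.35L,\tag{2.2}$$
$$X_1\cdots X_j\le X_j^{\sqrt L}\qquad(1\le j\le r),\tag{2.3}$$
$$a(1+\eta)^rX_1\cdots X_r\le x.\tag{2.4}$$

Let us check that all but $o(x)$ integers $n\le x$ are regular. Those divisible by a product of two primes from one cell, equal or not, number $\ll\eta x\sum_{p>y}1/(p\log p)=o(x)$. The mean value of $\tau(a)$ is $\ll\log y=L^3$, which gives the second part of (2.1). Condition (2.2) follows from the Turán–Kubilius inequality. Condition (2.4) then holds as soon as $n\le x(1+\eta)^{-2L}$.

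For the remaining conditions we use [6; th. 07]. It states that, for $2\le u\le v$, the number of $n\le x$ whose largest divisor composed of primes $\le u$ exceeds $v$ is $\ll x\exp(-c\log v/\log u)$, where $c>0$ is absolute. Taking $u=y$ gives the first part of (2.1). If (2.3) fails for some $j$, choose $u=\exp(2^i)$ in $[2X_j,X_j^3]$; the corresponding divisor then exceeds $u^{\sqrt L/3}$. There are $O(L)$ possible values of $i$, so this concerns $\ll xL\,{\rm e}^{-c\sqrt L/3}$ integers.

Conditions (2.1)–(2.4) involve only $a$ and the cells. The set of regular integers is therefore a disjoint union of *boxes* $\mathcal B$, in each of which $a$ and the cells are fixed. On a box, the $p_j$ are independent and uniformly distributed among the primes of their cells, and $\tau(n)$ has the constant value $\tau:=2^r\tau(a)$. We write $\mathbb E_{\mathcal B}$ for the mean over a box, and $\mathbb E_x$ for the mean over all regular integers. Note that $(1+\eta)^r\le2$.

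For $T\subset\{1,\dots,r\}$, put $t_T:=\prod_{j\in T}p_j$. Let $\mathcal T$ be the family of those $T$ containing at least two indices $j$ with $X_j>z$. The divisors of $n$ are the numbers $d\,t_T$ with $d\mid a$. By (2.1) and (2.2), the number of those for which $T\notin\mathcal T$ is at most
$$\tau(a)(r+1)2^{0.35L}=o(\sqrt\tau).\tag{2.5}$$
We shall therefore work with the sums
$$S_h=S_h(n):=\frac1{\sqrt\tau}\sum_{T\in\mathcal T}\sum_{d\mid a}e\big(h\vartheta d^\alpha t_T^\alpha\big)\qquad(0<|h|<H),$$
where $H:=2^J$ and $J:=\lfloor0.6L\rfloor$.

### 2·2. A lemma

We need two classical tools. The first is Weyl's method, in the form given in [3; prop. 4.3 and lemma 4.5]. For each integer $s\ge1$ there is $C=C(s)$ such that the following hold for $0<\varepsilon<\frac12$, integral $N\ge\varepsilon^{-C}$ and real $\beta,\gamma$.

(W1) If $|\sum_{b\le N}e(\beta b^s)|\ge\varepsilon N$, then $\|q\beta\|\le\varepsilon^{-C}N^{-s}$ for some integer $q\in[1,\varepsilon^{-C}]$.

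(W2) If $0<\delta\le\varepsilon/4$ and $\|\beta b^s+\gamma\|\le\delta$ for at least $\varepsilon N$ integers $b\in[1,N]$, then $\|q\beta\|\le\delta\varepsilon^{-C}N^{-s}$ for some integer $q\in[1,\varepsilon^{-C}]$.

The second is van der Corput's test [11; th. 5.9, 5.11, 5.13]. Let $\ell\ge2$, $K:=2^{\ell-1}$ and $X\ge1$. If $g$ is real and smooth, with $0<\lambda\le|g^{(\ell)}|\le A\lambda$ on $[X,2X]$, then
$$\sum_{X<m\le2X}e(g(m))\ll A^{2/K}X\lambda^{1/(2K-2)}+X^{1-2/K}\lambda^{-1/(2K-2)}.\tag{2.6}$$
The implied constant is absolute.

**Lemma 2.1.** *Fix $k\ge1$. Let $\mathcal B$ be a box and let $T_1,\dots,T_k$ be distinct elements of $\mathcal T$. Let $c_1,\dots,c_k$ be real numbers, integral if $\alpha$ is an integer, such that*
$$z^{-\alpha}\le\max_i|c_i|\le\exp(L^{9/2}).$$
*Then*
$$\mathbb E_{\mathcal B}\,e\Big(\vartheta\sum_{1\le i\le k}c_it_{T_i}^\alpha\Big)\ll{\rm e}^{-L^2}.$$

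*Proof. First case: $\alpha$ is an integer.* Discard the vanishing $c_i$. Among the remaining sets choose one, say $T$, that is maximal for inclusion. Let $c$ be its coefficient, put $\beta:=c\vartheta$, and fix the primes $p_j$ with $j\notin T$.

Partition $T$ into $m$ non-empty classes, with $2\le m\le2^k+1$, so that every $T_i\cap T$ is a union of classes. Let $b_\mu$ be the product of the primes $p_j$ in the $\mu$-th class, and let $B_\mu$ be the integer part of twice the product of the corresponding $X_j$. The $b_\mu$ are independent. Each is uniformly distributed on a set of at least $\frac12B_\mu(\log x)^{-2r}=B_\mu{\rm e}^{-O(L^2)}$ integers of $[1,B_\mu]$. Moreover
$$B_\mu\ge y,\qquad B_1\cdots B_m\ge z^2.$$

By maximality of $T$, every other term of the phase is free of at least one $b_\mu$. The same is true of the indicator function of the support of each $b_\mu$, because $m\ge2$. Up to a factor ${\rm e}^{O(L^2)}$, our conditional mean is therefore the average over all integer points $\mathbf b\in\prod_\mu[1,B_\mu]$ of
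$$g_1(\mathbf b)\cdots g_m(\mathbf b)\,e\big(\beta(b_1\cdots b_m)^\alpha\big),$$
where $|g_\mu|\le1$ and $g_\mu$ does not depend on $b_\mu$.

Suppose that the conditional mean exceeds ${\rm e}^{-L^2}$ in modulus. Applying the Cauchy–Schwarz inequality once for each variable removes the $g_\mu$. It shows that
$$e\Big(\beta\prod_{1\le\mu\le m}\big(b_\mu^\alpha-b_\mu'^{\,\alpha}\big)\Big)$$
has average at least ${\rm e}^{-O(L^2)}$ over $\mathbf b,\mathbf b'$. Fix $\mathbf b'$ so that the average over $\mathbf b$ is at least as large in modulus, and put $M_\mu:=\prod_{\mu<i\le m}(b_i^\alpha-b_i'^{\,\alpha})$.

We claim that, for each $\mu\in[1,m]$, there is a positive integer $q\le{\rm e}^{O(L^2)}$ such that
$$\|q\beta M_\mu\|\le{\rm e}^{O(L^2)}(B_1\cdots B_\mu)^{-\alpha}\tag{2.7}$$
for a proportion at least ${\rm e}^{-O(L^2)}$ of the tuples $(b_{\mu+1},\dots,b_m)$.

For such a proportion of the tuples $(b_2,\dots,b_m)$, the average over $b_1$ is at least ${\rm e}^{-O(L^2)}$ in modulus. We apply (W1) to each of them and select the most frequent $q$. This proves the claim for $\mu=1$.

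Assume it for some $\mu<m$. For a proportion ${\rm e}^{-O(L^2)}$ of the tuples $(b_{\mu+2},\dots,b_m)$, inequality (2.7) holds for a proportion ${\rm e}^{-O(L^2)}$ of the values of $b_{\mu+1}$. We have $M_\mu=M_{\mu+1}(b_{\mu+1}^\alpha-b_{\mu+1}'^{\,\alpha})$, and all the $B_i$ are at least ${\rm e}^{L^3}$, so (W2) applies. Selecting again the most frequent multiplier, we obtain the claim for $\mu+1$. Only $m\ll1$ steps are needed, so the implied constants remain bounded.

For $\mu=m$ we get $\|qc\vartheta\|<1/z=\exp(-{\rm e}^{L/3})$ with $1\le|qc|\le{\rm e}^{L^5}$. This contradicts (1.2), which gives $\|qc\vartheta\|\gg\exp(-{\rm e}^{L^{5/6}})$.

*Second case: $\alpha$ is not an integer.* Put $Y_j:=(p_j/X_j)^\alpha\in[1,2]$ and $\varepsilon:={\rm e}^{-2L^2}$. Counting integers in place of primes, we see that
$$\mathbb P(|Y_j-t|\le\delta)\ll\delta(\log x)^2\qquad(t\in\mathbb R,\ \delta\ge\varepsilon^2).\tag{2.8}$$

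The phase is a multilinear polynomial $\sum_iF_i\prod_{j\in T_i}Y_j$. Let $F:=\max|F_i|$ be attained at the set $T$. Let $j'<j$ be the two largest elements of $T$, and write $X:=X_j>z$. By the hypothesis on the $c_i$ and by (2.3),
$$|\vartheta|z^\alpha\le F\le X^{O(\sqrt L)}.$$
Let $M$ be the coefficient of $Y_jY_{j'}$ in the phase. It is a multilinear polynomial in the other variables whose largest coefficient has modulus $F$. In particular $M\ll F$.

To bound $M$ from below, observe that for $Y\in[1,2]$ we have $|\lambda Y+\mu|\ge\frac13\varepsilon\max(|\lambda|,|\mu|)$, unless $\lambda\neq0$ and $|Y+\mu/\lambda|\le\varepsilon$. Substitute the values of the variables into $M$ one at a time. By (2.8), each substitution divides the largest modulus of a coefficient by at most $3/\varepsilon$, except with probability $\ll\varepsilon(\log x)^2$. Hence, outside an event of probability $\ll{\rm e}^{-L^2}$,
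$$|M|\ge(\varepsilon/3)^rF\ge z^{\alpha/2}.$$

Fix all primes other than $p_j$ and $p_{j'}$ so that this holds. Apply the Cauchy–Schwarz inequality in $p_j$, and extend its range to all integers of $]X,2X]$. The squared modulus of the conditional mean is then at most
$$(\log x)^2\;\mathbb E\,\Big|\frac1X\sum_{X<m\le2X}e\big(\Lambda(m/X)^\alpha\big)\Big|,\qquad\Lambda:=|M(Y-Y')|,\tag{2.9}$$
where $Y,Y'$ are independent copies of $Y_{j'}$. By (2.8), the event $|Y-Y'|\le\varepsilon^2$ contributes $\ll\varepsilon^2(\log x)^4$. Outside this event we have $z^{\alpha/3}\le\Lambda\le X^{O(\sqrt L)}$.

If $\Lambda\le\sqrt X$, the phase in (2.9) has a monotonic derivative of size $\asymp\Lambda/X=o(1)$. The Kusmin–Landau inequality [2; th. 2.1] then bounds the sum over $m$ by $O(X/\Lambda)$.

If $\Lambda>\sqrt X$, define $\ell\ge2$ by $X^{-3/2}<\Lambda X^{-\ell}\le X^{-1/2}$, so that $\ell\ll\sqrt L$. As $\alpha$ is not an integer, (2.6) applies with $A=2^{|\alpha-\ell|}$ and $\lambda=\Lambda X^{-\ell}{\rm e}^{O(L)}\in[X^{-8/5},X^{-2/5}]$. The sum over $m$ is thus $\ll X^{1-1/(5K)}$, where $K={\rm e}^{O(\sqrt L)}$ and $\log X\ge{\rm e}^{L/3}$.

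In both situations the sum is $\ll X{\rm e}^{-3L^2}$. So (2.9) is $\ll{\rm e}^{-2L^2}$, as required. $\square$

### 2·3. Moments

Fix $k$, and let $h_1,\dots,h_k$ be non-zero integers with $|h_i|<H$. Expanding the product, we have
$$\mathbb E_{\mathcal B}\prod_{i\le k}S_{h_i}=\tau^{-k/2}\sum_{\substack{T_1,\dots,T_k\in\mathcal T\\ d_1,\dots,d_k\mid a}}\mathbb E_{\mathcal B}\,e\Big(\vartheta\sum_Tc_Tt_T^\alpha\Big),\qquad c_T:=\sum_{i:\,T_i=T}h_id_i^\alpha.\tag{2.10}$$
By (2.1), $|c_T|\le\exp(L^{9/2})$. Call a term *resonant* if $|c_T|<z^{-\alpha}$ for all $T$. By Lemma 2.1, the other terms contribute $\ll\tau^{k/2}{\rm e}^{-L^2}\ll{\rm e}^{-L^2/2}$ to (2.10).

In a resonant term, no set occurs exactly once among the $T_i$. If a set occurs exactly twice, the two frequencies have opposite signs, say $h$ and $-h'$, and the two divisors satisfy
$$|hd^\alpha-h'd'^{\,\alpha}|<z^{-\alpha}.\tag{2.11}$$
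For $1\le h,h'<H$, let $\tau(a)R(h,h')$ denote the number of solutions of (2.11) in divisors $d,d'$ of $a$.

If $d/d'=u/v$ in lowest terms, then (2.11) implies
$$|\alpha\log(u/v)-\log(h'/h)|<z^{-\alpha},\qquad u,v\le{\rm e}^{L^4}.\tag{2.12}$$
Two distinct positive fractions with terms at most ${\rm e}^{L^4}$ have logarithms at least ${\rm e}^{-2L^4}$ apart. So (2.12) associates at most one fraction $u/v$ with each fraction $h'/h$, and conversely. This correspondence does not depend on $n$. We have
$$R(h,h')\le\mathbf 1_{\{uv\mid a\}},\tag{2.13}$$
where the right-hand side is read as 0 if no fraction is associated with $h'/h$.

**Lemma 2.2.** *For each fixed $H_0$, the vector $(S_h(n))_{1\le h<H_0}$, with $n$ a random regular integer, converges in law to $(G_h)_{1\le h<H_0}$ as $x\to\infty$.*

*Proof.* Let $1\le h,h'<H_0$ and $\rho:=(h'/h)^{1/\alpha}$. If $\rho$ is irrational, then (2.12) forces $uv\to\infty$. The boxes for which $uv\mid a$ thus contain $o(x)$ integers, and we discard them. If $\rho$ is rational then, for large $x$, it is the only fraction satisfying (2.12).

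On the remaining boxes, every solution of (2.11) therefore has $hd^\alpha=h'd'^{\,\alpha}$. Counting solutions prime by prime, we find
$$R(h,h')=\Gamma_{\mathbf v}(\rho),\qquad\mathbf v:=(v_p(n))_p.$$

Consider (2.10) with all $|h_i|<H_0$. A resonant term in which some set occurs three times or more involves at most $(k-1)/2$ distinct sets. These terms contribute $\ll2^{-r/2}\tau(a)^{k/2}=o(1)$.

In the other resonant terms the indices are grouped in pairs and the phase vanishes. For a given pairing, the distinct sets can be chosen in $(1+o(1))2^{rk/2}$ ways. Hence, uniformly in the box, (2.10) equals
$$\sum_{\rm pairings}\ \prod_{\{i,j\}}\mathbf 1_{\{h_ih_j<0\}}\,\Gamma_{\mathbf v}\big(|h_j/h_i|^{1/\alpha}\big)+o(1).$$
By Wick's formula, the main term is the mean of $G_{h_1}\cdots G_{h_k}$ given $\boldsymbol\nu=\mathbf v$, with $G_{-h}:=\overline{G_h}$.

This main term involves $v_p(n)$ only for $p$ in a finite set determined by $H_0$ and $\alpha$. Conditionally on any fixed values of these valuations, the method of moments gives convergence to the corresponding Gaussian law. The joint law of these valuations converges to that of the $\nu_p$, and the lemma follows. $\square$

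**Lemma 2.3.** *Let $0\le j<J$, and let the $\lambda_h$ be complex numbers, independent of $n$, with $|\lambda_h|\le2^{-j}$. Then the polynomial $U(t):=\sum_{2^j\le h<2^{j+1}}\lambda_hS_he(-ht)$ satisfies*
$$\mathbb E_x\|U\|_\infty\ll2^{-j/7}.$$

*Proof.* We use (2.10) with $k=4$. By (2.1) and (2.2), the terms in which all four sets coincide contribute at most $2^{-r}\tau(a)^2\ll2^{-0.98L}$. For positive $h_i$ we thus have
$$\big|\mathbb E_{\mathcal B}\,S_{h_1}S_{h_2}\overline{S_{h_3}S_{h_4}}\big|\le R(h_1,h_3)R(h_2,h_4)+R(h_1,h_4)R(h_2,h_3)+O(2^{-0.98L}).$$
Put $\sigma^2:=4^{-j}\sum R(h,h')$, the sum being over $2^j\le h,h'<2^{j+1}$. Then $\mathbb E_{\mathcal B}|U(t)|^4\ll\sigma^4+2^{-0.98L}$ for every $t$.

The polynomial $U^2$ has at most $2^{j+1}$ frequencies. By the Cauchy–Schwarz inequality and Parseval's formula, $\|U\|_\infty^4\le2^{j+1}\int_0^1|U(t)|^4\,{\rm d}t$. Consequently
$$\mathbb E_{\mathcal B}\|U\|_\infty\ll2^{j/4}\sigma+2^{(j-0.98L)/4}.\tag{2.14}$$

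A reduced fraction $h_0'/h_0$ arises from at most $2^{j+1}/\max(h_0,h_0')$ pairs $(h,h')$. Using (2.13), and then the injectivity of the map $h_0'/h_0\mapsto u/v$, we obtain
$$\mathbb E_x\sigma^2\ll2^{-j}\sum_{h_0'/h_0}\frac1{\max(h_0,h_0')\,uv}\le2^{-j}\Big(\sum_{h_0,h_0'<2^{j+1}}\frac1{\max(h_0,h_0')^2}\Big)^{1/2}\Big(\sum_{u,v\ge1}\frac1{u^2v^2}\Big)^{1/2}\ll\frac{\sqrt{j+1}}{2^j}.$$
Averaging (2.14) over the boxes gives
$$\mathbb E_x\|U\|_\infty\ll(j+1)^{1/4}2^{-j/4}+2^{(j-0.98L)/4}.$$
This is $\ll2^{-j/7}$, because $j\le0.6L$. $\square$

### 2·4. Completion of the proof

Put $\psi(t):=t-\lfloor t\rfloor-\frac12$ and
$$Z_n(u):=-\frac1{\sqrt{\tau(n)}}\sum_{d\mid n}\psi(f(d)-u).$$
For an arc $I=[u,v[$ we have $\mathbf 1_I(t)-|I|=\psi(t-v)-\psi(t-u)$. Hence
$$D(n;f)/\sqrt{\tau(n)}=\sup Z_n-\inf Z_n.\tag{2.15}$$

By a theorem of Vaaler ([12]; see also [2; th. A.6]), there is a fixed continuous function $\varphi:[0,1]\to[0,1]$, with $\varphi(0)=1$, such that
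$$\Big|\psi(t)+\sum_{1\le h<H}\varphi\Big(\frac hH\Big)\frac{\sin2\pi ht}{\pi h}\Big|\le\frac1{2H}\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(ht)\qquad(t\in\mathbb R).$$
We apply this to the divisors $d\,t_T$ with $T\in\mathcal T$, and use (2.5) for the others. Since $\sqrt\tau/H=o(1)$, we get, uniformly for regular $n$ and real $u$,
$$\Big|Z_n(u)-\sum_{1\le h<H}\varphi\Big(\frac hH\Big)\frac{{\rm Im}\{S_he(-hu)\}}{\pi h}\Big|\le\frac1H\Big|\sum_{1\le h<H}\Big(1-\frac hH\Big)S_he(-hu)\Big|+o(1).$$
Split the sum on the right into dyadic blocks. By Lemma 2.3, the mean of the supremum over $u$ of the right-hand side is $\ll\sum_{i<J}2^{i-J}2^{-i/7}+o(1)=o(1)$.

Now fix $j$, and let $W_{n,j}$ be defined by (1.3) with $S_h(n)$ in place of $G_h$. On the left, Lemma 2.3 shows that the terms with $h\ge2^j$ contribute $\ll2^{-j/7}$ in mean. It also shows that replacing $\varphi(h/H)$ by 1 for $h<2^j$ costs $o(1)$. Therefore
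$$\limsup_{x\to\infty}\mathbb E_x\|Z_n-W_{n,j}\|_\infty\ll2^{-j/7}.\tag{2.16}$$

By Lemma 2.2, the pair $(W_{n,j},W_{n,j+1})$ converges in law to $(W_j,W_{j+1})$ for the uniform norm. Lemma 2.3 and Fatou's lemma then yield $\mathbb E\|W_{j+1}-W_j\|_\infty\ll2^{-j/7}$. So $W_j$ almost surely converges uniformly to a continuous function $W$, and
$$\mathbb E\|W-W_j\|_\infty\ll2^{-j/7}.\tag{2.17}$$

The functional $\sup-\inf$ is Lipschitz for the uniform norm, and almost all $n\le x$ are regular. Letting first $x$ and then $j$ tend to infinity, we deduce from (2.15)–(2.17) that $D(n;f)/\sqrt{\tau(n)}$ converges in law to $V_\alpha$, which is almost surely finite.

Finally, the first Fourier coefficient of $W$ has modulus $|G_1|/2\pi$, and $G_1$ is a standard complex Gaussian variable. Hence $W$ is almost surely non-constant, that is, $V_\alpha>0$. $\square$

## 3. Comparison with independent points: proof of Theorem 1.3

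Under the hypothesis of (i), the number $(k/h)^{1/\alpha}$ is irrational whenever $h\ne k$. The $G_h$ are then independent standard complex Gaussian variables. For $0\le t\le1$,
$$\mathbb E\{W(u+t)-W(u)\}^2=\sum_{h\ge1}\frac{1-\cos2\pi ht}{\pi^2h^2}=t(1-t).$$
Thus $W(u)-W(0)$ is a Brownian bridge on $[0,1]$, and $V_\alpha$ is its range. The law of this range is given by Kuiper's formula (1.4); see [9].

For (ii), write $\alpha=b/m$ with positive integers $b,m$. Conditionally on $\boldsymbol\nu$, the variable $W(0)-W(\frac12)$ is centred Gaussian, with variance
$$\frac2{\pi^2}\sum_{h,k\ {\rm odd}}\frac{\Gamma_{\boldsymbol\nu}\big((k/h)^{1/\alpha}\big)}{hk}.$$
All terms are non-negative, and the diagonal contributes $\frac14$. On the event $\nu_3\ge m$, which has probability $3^{-m}$, we have $\Gamma_{\boldsymbol\nu}(3^m)\ge1/(m+1)$. The terms $\{h,k\}=\{1,3^b\}$ then raise the variance to at least
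$$\sigma_0^2:=\frac14+\frac4{\pi^2\,3^b(m+1)}.$$
Since $V_\alpha\ge|W(0)-W(\frac12)|$, the assertion holds for any $c$ with $1/(2\sigma_0^2)<c<2$. $\square$
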